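# Thermodynamics of accelerating Lorentzian NUT spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thermodynamics that accounts for the strings on the axis has been developed for NUT spacetimes without acceleration, and for accelerating black holes without NUT charge. We treat the general Plebański–Demiański solution, in which mass, NUT parameter, rotation, acceleration, electric and magnetic charge, cosmological constant and all string strengths vary independently. The results follow from two algebraic identities that hold where a horizon meets an axis. For $\Lambda>0$ they give a first law between the two horizons. For slowly accelerating AdS black holes we give two formulations. In the first, the free energy is the renormalized action and the mass is the holographic energy. The first law then contains a boundary work term, which we find in closed form. In the second, we remove this term by an explicit choice of time and gauge, obtaining a first law of full cohomogeneity near any generic solution. The entropy is always a quarter of the horizon area.

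---

The Plebański–Demiański solution [1,2] unites the Kerr–Newman, Taub–NUT and C-metrics in one family of Einstein–Maxwell spacetimes. Each half of its symmetry axis generally carries three defects at once: a cosmic string, a Misner string and a Dirac string. With a negative cosmological constant, the geometry of its conformal boundary depends on all the parameters, including the mass.

Hennigar, Kubizňák and Mann [3] showed that Lorentzian Taub–NUT–AdS obeys a first law with area entropy if the Misner strings are kept and a new pair $\psi$–$N$ is introduced. They asked whether this survives the addition of charges and rotation. The charge $N$ was later identified with a Komar integral along the strings [4,5], and the non-accelerating solutions have since been treated in several schemes [6–9], up to Kerr–Newman–NUT–AdS with conical deficits [9]. A parallel development covers accelerating black holes without Misner strings [10–13]. For solutions with both features, the Euclidean action is known [14] and horizon relations have been written down [15]. To our knowledge, there is no first law for them that includes the strings.

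In this paper we derive such a law for the general solution. We use the string charges of [4,5], the variable tensions of [10], and the observation [12,16] that a varying boundary geometry contributes to the first law. What is new is the pair of corner identities (13) and (14), the resulting laws (23) and (29), and the reduction (33) of the boundary term.

Let us first recall the solution [2]:

$$
ds^2=\frac1{H^2}\Big[-\frac{\mathcal Q}{\rho^2}(d\tau-p^2d\sigma)^2+\frac{\mathcal P}{\rho^2}(d\tau+q^2d\sigma)^2+\rho^2\Big(\frac{dp^2}{\mathcal P}+\frac{dq^2}{\mathcal Q}\Big)\Big],\tag{1}
$$

$$
\begin{aligned}
\mathcal P&=k+2np-\epsilon p^2+2\alpha mp^3+(\lambda-\alpha^2k_1)p^4,\\
\mathcal Q&=k_1-2mq+\epsilon q^2-2\alpha nq^3+(\lambda-\alpha^2k)q^4,
\end{aligned}\tag{2}
$$

$$
A+iB=-\frac{e+ig}{\zeta}\,(d\tau-iu\,d\sigma)+w .\tag{3}
$$

Here

$$
u=pq,\quad H=1-\alpha u,\quad \zeta=q+ip,\quad \rho^2=|\zeta|^2,\quad z=e^2+g^2,\quad k_1=k+z .
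$$

The pressure is $P=3\lambda/8\pi$, with $\lambda=-\Lambda/3=1/l^2$. The form $B$ is the dual potential, and the constant real covector $w$ sets the Dirac strings. A coordinate rescaling changes $|\alpha|$, so we hold $\alpha$ fixed without loss of generality. The non-rotating solutions arise as limits.

The coordinate $p$ ranges between adjacent simple roots $p_-<p_+$ of $\mathcal P$, with $\mathcal P>0$ in between. The horizon is a simple root $q_+>0$ of $\mathcal Q$, on which $H>0$. We write

$$
[f]=f(p_+)-f(p_-),\qquad \Delta=p_+-p_-,\qquad b=p_++p_- .
$$

The Killing vectors $\partial_t$ and $\partial_\phi$ are arbitrary, with $\phi\sim\phi+2\pi$ and $t$ not periodic. Their $(\tau,\sigma)$ components form the columns of a matrix $E$, with $v=\det E>0$. At fixed $P$ there are thus twelve parameters: $k,\epsilon,m,n,e,g$, four in $E$ and two in $w$. Nine are physical. The other three choose the time translation and the gauge.

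The horizon and the two axes are rods in the sense of [17]. Their generators are

$$
\xi_h=q^2\partial_\tau-\partial_\sigma,\quad \xi_a=p^2\partial_\tau+\partial_\sigma,\qquad \ell_h=\frac{2\xi_h}{\mathcal Q'},\quad \ell_a=\frac{2\xi_a}{\mathcal P'} .\tag{4}
$$

The normalized generators obey $\ell^2=\pm r^2+O(r^4)$, where $r$ is the proper distance from the rod.

We now turn to the charges. Let $\mathsf G$ be the $2\times2$ metric on the Killing orbits. The Einstein–Maxwell equations give the matrix Komar law

$$
\partial_c\mathcal J^c=\sqrt{-g}\,(6\lambda+F^2)\mathbb 1,\qquad
(\mathcal J^c)^a{}_b=\sqrt{-g}\,\big[(\mathsf G^{-1}\partial^c\mathsf G)^a{}_b-4F^{ac}A_b\big],\tag{5}
$$

where $c$ runs over $p,q$. On the rods the flux has rank one, $\mathcal J^q=\xi_h\otimes\partial_pj_h$ and $\mathcal J^p=\xi_a\otimes\partial_qj_a$, with

$$
\begin{aligned}
\partial_pj_h&=\frac{\rho^2\mathcal Q'(d\tau-p^2d\sigma)+2q\mathcal P(d\tau+q^2d\sigma)}{H^2\rho^4}-4A\,\partial_pB_\tau,\\
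\partial_qj_a&=\frac{\rho^2\mathcal P'(d\tau+q^2d\sigma)+2p\mathcal Q(d\tau-p^2d\sigma)}{H^2\rho^4}-4A\,\partial_qB_\tau .
\end{aligned}\tag{6}
$$

For $w=0$, put

$$
Y=mp-nq,\qquad c=\lambda-\alpha^2k,\qquad \mathcal E=2\rho^2A_\tau B_\tau=-\frac{2(eq+gp)(ep-gq)}{\rho^2}.
$$

Then (6) is solved by

$$
\begin{aligned}
j_h(\partial_\tau)&=\chi-\mathcal E/\rho^2,& j_h(\xi_h)&=p\mathcal Q'/H+4eqB_\tau,\\
j_a(\partial_\tau)&=\chi+2\alpha z-\mathcal E/\rho^2,& j_a(\xi_a)&=q\mathcal P'/H+4gpB_\tau,
\end{aligned}
\qquad \chi=\frac2H\Big(cu+\frac{Y-\alpha zp^2}{\rho^2}\Big).\tag{7}
$$

To check the first line, replace $\mathcal P$ by $\mathcal P-\mathcal Q$ in (6), which removes $\epsilon$, and use $A_\tau\partial_pB_\tau-B_\tau\partial_pA_\tau=-zq/\rho^4$. The second line follows in the same way, the quartics being exchanged by $p\leftrightarrow q$, $m\leftrightarrow-n$, $k\leftrightarrow k_1$, $\epsilon\to-\epsilon$. For $w\neq0$, subtract $4B_\tau w$ from each $j$.

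Write $\xi_h=\xi^t_h(\partial_t+\Omega\partial_\phi)$, with $\xi^t_h>0$. The horizon quantities are the usual ones:

$$
\begin{gathered}
T=\frac{\mathcal Q'}{4\pi\xi_h^t},\qquad S=\frac{\text{Area}}4=\frac\pi2v\xi_h^t\Big[\frac pH\Big],\qquad J=-\frac v8\xi_h^t[j_h](\partial_\phi),\\
\Phi=-(\partial_t+\Omega\partial_\phi)\cdot A,\qquad Q=\frac v2\xi^t_h[B_\tau].
\end{gathered}\tag{8}
$$

The string charges are integrals along the axes. For a primitive $f$, set $\hat f_\pm=\pm\big(f(p_\pm,q_+)-f^\infty(p_\pm)\big)$. The constant $f^\infty$ is the value assigned to the outer end of the string, and will be specified below. Writing $\xi_a=\xi^\phi_\pm(\partial_\phi+\nu_\pm\partial_t)$ at $p_\pm$, we define

$$
\begin{gathered}
1-4\mu_\pm=\Big|\frac{\mathcal P'(p_\pm)}{2\xi^\phi_\pm}\Big|,\qquad L_\pm=v|\xi_\pm^\phi|\Big(\frac{q_+}{H}-\Big(\frac qH\Big)^{\!\infty}\Big),\\
\Phi_\pm=-(\partial_t+\nu_\pm^{-1}\partial_\phi)\cdot A,\qquad Q_\pm=\frac v2\xi^t_\pm\hat B_{\tau\pm},\\
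\psi_\pm=\pm\frac1{4\pi\nu_\pm},\qquad \psi_\pm N_\pm=\frac v8\xi^t_\pm\hat j_{a\pm}(\partial_t)-\Phi_\pm Q_\pm .
\end{gathered}\tag{9}
$$

These are the tension and length of the cosmic string, the potential and charge of the Dirac string, and the Misner potential and charge.

All the work terms come from a single expression. For each rod let

$$
\vartheta_h=\tfrac12\mathcal Q'\{j_h(\delta\ell_h)+4B_\tau\delta(\ell_h\cdot A)\},\qquad
\vartheta_a=\tfrac12\mathcal P'\{j_a(\delta\ell_a)+4B_\tau\delta(\ell_a\cdot A)\},\tag{10}
$$

where $\delta\ell$ is the variation of the $(t,\phi)$ components. Substituting (8) and (9) gives

$$
\frac v8[\vartheta_h]=-S\delta T-J\delta\Omega-Q\delta\Phi,\qquad
\frac v8\hat\vartheta_{a\pm}=-N_\pm\delta\psi_\pm-Q_\pm\delta\Phi_\pm-L_\pm\delta\mu_\pm .\tag{11}
$$

As in [3], $\psi_\pm$ diverges when a Misner string is switched off. The form (10) remains regular there.

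We come now to the central step. Take $E=\mathbb 1$ and $w=0$ for the moment, so that

$$
\begin{aligned}
\vartheta_h&=j_h(\partial_\tau)\,\delta q^2-\frac pH\delta\mathcal Q'-4B_\tau\delta(eq),\\
\vartheta_a&=j_a(\partial_\tau)\,\delta p^2-\frac qH\delta\mathcal P'-4B_\tau\delta(gp).
\end{aligned}\tag{12}
$$

We claim that at every corner $\mathcal P=\mathcal Q=0$, and for every variation of the parameters,

$$
\vartheta_h+\vartheta_a=\delta\mathcal G-\mathcal R\,\delta\lambda+2(m\delta p-n\delta q)-\alpha(p^2\delta k_1+q^2\delta k)-2(e\delta g-g\delta e),\tag{13}
$$

$$
\xi_h\otimes j_h+\xi_a\otimes j_a=-\mathcal G\,\mathbb 1+\begin{pmatrix}4Y&2eg\rho^2-2mp^3-2nq^3\\2\alpha z&-2Y\end{pmatrix},\tag{14}
$$

where

$$
\mathcal G=2Y-\alpha K-\lambda\mathcal R+\mathcal E,\qquad \mathcal R=\frac{u\rho^2(1+H)}{H^2},\qquad K=k_1p^2+kq^2 .\tag{15}
$$

The point is that, apart from $\mathcal G$ and $\mathcal R$, the right-hand sides separate into terms in $p$ and terms in $q$.

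To prove this, eliminate $\epsilon$ using $\mathcal P=\mathcal Q=0$:

$$
\begin{gathered}
2Y=\frac{\lambda u\rho^2}{H}+\frac{(1+\alpha u)K}{u},\\
\mathcal P'=-\frac{2k}p-2n+2\alpha mp^2+2(c-\alpha^2z)p^3,\qquad
\mathcal Q'=-\frac{2k_1}q+2m-2\alpha nq^2+2cq^3 .
\end{gathered}\tag{16}
$$

(The case $u=0$ follows by continuity.) Consequently

$$
\begin{gathered}
\chi=\frac{\lambda u(1+2H)}{H^2}+\frac{k(1+2\alpha u)}u+\frac{zp}{q\rho^2},\qquad
X\equiv p\mathcal Q'+q\mathcal P'=\frac{\lambda u\rho^2(2+H)}H-\frac{KH^2}u,\\
\mathcal Q'\delta p+\mathcal P'\delta q=2H(m\delta p-n\delta q)+\Upsilon,\\
\Upsilon=2(\alpha Y+c\rho^2)\delta u-\Big(\frac ku+cu\Big)\delta\rho^2-2z\Big(\frac{\delta p}q+\alpha^2p^3\delta q\Big).
\end{gathered}\tag{17}
$$

The terms of (12) that contain $\mathcal E$ or $B_\tau$ sum to

$$
\delta\mathcal E-2(e\delta g-g\delta e)+2z(q\delta p-p\delta q)/\rho^2 .
$$

Hence $\vartheta_h+\vartheta_a=2(m\delta p-n\delta q)+\delta\mathcal E-2(e\delta g-g\delta e)+\Theta$, with

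$$
\Theta=\chi\,\delta\rho^2+2\alpha z\,\delta p^2+\frac{2z(q\delta p-p\delta q)}{\rho^2}+\frac{\Upsilon-\delta X}{H}.\tag{18}
$$

After inserting $Y$ from (16), $\Theta$ is linear in $\lambda,k,z$. Its $\lambda$ part and its $(k,z)$ part are

$$
\begin{aligned}
\frac{\lambda(1+H)}{H^2}\delta(u\rho^2)-\frac1H\delta\frac{\lambda u\rho^2(2+H)}{H}&=-\delta\frac{\lambda u\rho^2}{H^2}-\mathcal R\,\delta\lambda,\\
\frac\alpha u\big(k\,\delta(u\rho^2)+z\,\delta(up^2)\big)+\frac1H\delta\frac{KH^2}u&=\delta\frac Ku-\alpha(\rho^2\delta k+p^2\delta z).
\end{aligned}\tag{19}
$$

By (16), $K/u-\lambda u\rho^2/H^2=2Y-\alpha K-\lambda\mathcal R$. This proves (13).

For (14), the $\sigma\tau$ entry is immediate from (7). By (17), the $\tau\tau$ entry is $\rho^2\chi+2\alpha zp^2-\mathcal E=4Y-\mathcal G$, and the trace is $X/H-2\mathcal E=2Y-2\mathcal G$. The $\tau\sigma$ entry is

$$
\Big\{(q^2-p^2)\rho^2\chi-2\alpha zp^4+\frac uH(p\mathcal P'-q\mathcal Q')\Big\}+\Big\{4B_\tau(gp^3-eq^3)-(q^2-p^2)\mathcal E\Big\}.
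$$

With $\chi$ taken from (7), the first brace equals $2zu-2mp^3-2nq^3$. The second equals $2eg\rho^2-2zu$. This completes the proof.

It is now easy to restore $E$ and $w$. A varying frame replaces $\delta\ell$ by $\delta\ell-Z\ell$, with $Z=\delta E\,E^{-1}$. It therefore subtracts from (13) the trace of $Z$ times (14). The covector $w$ adds $4(ep-gq)\delta w_\tau$ to (13) and $-4(ep-gq)\partial_\tau\otimes w$ to (14). Taking the difference of the two corners and using $\delta v=v\,\mathrm{tr}Z$, we obtain

$$
\delta G_0=\frac v8[\vartheta_h+\vartheta_a]+V_0\delta P+\mathcal W_0,\qquad G_0=\frac v8[\mathcal G],\qquad V_0=\frac\pi3v[\mathcal R],\tag{20}
$$

$$
\begin{gathered}
\mathcal W_0=\frac v8\big\{\alpha[p^2]\delta k_1-2m\,\delta\Delta-4e\Delta\,\delta w_\tau+\mathrm{tr}(Z\mathcal M_0)\big\},\\
\mathcal M_0=\begin{pmatrix}4m\Delta&2eg[p^2]-2m[p^3]\\0&-2m\Delta\end{pmatrix}-4e\Delta\,\partial_\tau\otimes w .
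\end{gathered}\tag{21}
$$

This holds for any $\Lambda$, and $\mathcal W_0$ does not involve the horizon radius. Given a free energy $G$, we define the mass by the Legendre transform

$$
\begin{aligned}
M&=G+TS+\Omega J+\Phi Q+\sum_\pm(\psi_\pm N_\pm+\Phi_\pm Q_\pm)\\
&=G+\frac v8\Big(\xi_h\otimes[j_h]+\sum_\pm\xi_a\otimes\hat j_{a\pm}\Big)^t{}_t .
\end{aligned}\tag{22}
$$

For $G=G_0$ and $f^\infty=0$, Eq. (14) gives $M=\frac v8(\mathcal M_0)^t{}_t$, which is also independent of the horizon.

Consider first $\Lambda>0$, with a black hole horizon $q_1$ and a cosmological horizon $q_2$, and $H>0$ between them. Subtracting the Legendre transforms of (20) at the two horizons removes both $M$ and $\mathcal W_0$:

$$
\begin{aligned}
0={}&T_1\delta S_1+|T_2|\delta S_2+\Omega_1\delta J_1-\Omega_2\delta J_2+\Phi_1\delta Q_1-\Phi_2\delta Q_2\\
&+\sum_\pm(\psi_\pm\delta N_\pm+\Phi_\pm\delta Q_\pm-L_\pm\delta\mu_\pm)+(V_{0,1}-V_{0,2})\delta P .
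\end{aligned}\tag{23}
$$

The string charges here are finite integrals between the horizons, $f^\infty=f(p_\pm,q_2)$. There are twelve pairs for the twelve parameters. This extends the de Sitter law of [18] to the general solution.

From now on we take $\Lambda<0$ and slow acceleration. The exterior is $\alpha p<1/q\le1/q_+$, continued through $q=\infty$ where needed, and $\mathcal Q/q^4>0$ outside the horizon, up to and including the boundary. We consider two scenarios.

In the first, every divergent integral is replaced by its finite part in a Fefferman–Graham coordinate $s$. The axes are normal to the boundary, so along them $ds/s=-\sqrt\lambda\,\rho\,dq/(H\sqrt{\mathcal Q})$. We expand at $H=0$, using

$$
\mathcal Q(q)+\alpha^2q^4\,\mathcal P(1/\alpha q)=\lambda(q^4+\alpha^{-2}).
$$

The finite part of $1/H$ is then $q\partial_q\log(\sqrt{\mathcal Q}/\rho)=(1+\alpha^2p\mathcal P'/2\lambda)/\Sigma$, where $\Sigma=1+\alpha^2p^4$. For regular $f$ one also has $(fq/H)^\infty=f\,(q/H)^\infty-q^2\partial_qf$. With $U=\mathcal P'/2-\lambda p^3$, this gives

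$$
\begin{gathered}
\Big(\frac qH\Big)^{\!\infty}=\frac{\alpha U}{\lambda\Sigma},\\
(\chi+2\alpha z)^\infty=\frac{2\alpha pU}{\Sigma}\Big(1+\frac{\alpha^2pU}{\lambda\Sigma}\Big)+\frac{2\alpha(\alpha mp^3-z)}\Sigma+\frac{4\alpha(\alpha mp^3-np+z)}{\Sigma^2}.
\end{gathered}\tag{24}
$$

The quantities $\mathcal E/\rho^2$ and $B_\tau$ are simply evaluated at $H=0$. Together with (7), this fixes all the string charges.

In four dimensions the Gibbons–Hawking term and the counterterms have no finite part [19]. With the strings excised, the renormalized action per unit time is therefore the finite part of $\frac v8\int\sqrt{-g}\,(6\lambda+F^2)\,dp\,dq$. We find

$$
G=G_0+\frac v8[\Gamma],\qquad \Gamma=\frac{\alpha U^2}{\lambda\Sigma}-\alpha k_1p^2+\frac{\alpha(e^2-g^2)p^2-2eg}{\Sigma}.\tag{25}
$$

The Euclidean action was computed in [14]. We give a short derivation, since we need it in this form.

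The Maxwell stress is traceless on the Killing orbits, so the trace of the gravitational part of $\mathcal J$ has divergence $12\lambda\sqrt{-g}$. The finite part of the gravitational flux through the boundary is $2l\int\sqrt{-\gamma}\,H^{-3}C^a{}_{\perp b\perp}\,dp$, the rescaled electric Weyl tensor [16,20]. Here $\sqrt{-\gamma}=q\rho^2/l$, and the trace of $C^a{}_{\perp b\perp}$ is $-\mathrm{Re}\,\Psi_2$, with [2]

$$
\Psi_2=(H/\zeta)^3\big(-m-in+z(1+\alpha u)/\bar\zeta\big).
$$

On the boundary $d\zeta=-\bar\zeta\,dp/p$, and the trace of the flux integrates to

$$
\frac2\alpha\Big[\mathrm{Re}\frac{m+in}\zeta-\frac z{\rho^2}\Big]=2\Big[\frac{mp+\alpha np^3-\alpha zp^2}\Sigma\Big].\tag{26}
$$

The rods contribute $[\mathcal P'(q/H)^\infty-X/H]$, where $X/H=2\lambda\mathcal R-2Y+2\alpha K$. Moreover, (16) gives

$$
mp+\alpha np^3-\alpha zp^2+\alpha p^3U=\Sigma\,(mp-\alpha k_1p^2).
$$

Adding these contributions,

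$$
6\lambda\int\sqrt{-g}\,dp\,dq=\Big[\mathcal G-\mathcal E+\frac{\alpha U^2}{\lambda\Sigma}-\alpha k_1p^2\Big].\tag{27}
$$

Finally, $\sqrt{-g}\,F^2=-\partial_p\partial_q\mathcal E$, and $\mathcal E$ depends only on $p/q$, which equals $\alpha p^2$ on the boundary. The Maxwell integral is thus $[\mathcal E]_{q_+}-\frac12[\mathcal E]_{H=0}$, and (25) follows.

Integrating (5) shows that the mass (22) is $v/8$ times the $tt$ component of the boundary flux of $\mathcal J$. This is the holographic energy of $\partial_t$, that is, the conformal mass [20] together with the usual coupling of the boundary current to $A_t$ [16]. By (14),

$$
M=\frac v8\big(\mathcal M_0+[\Gamma]\mathbb 1-[\xi_a\otimes j_a^\infty]\big)^t{}_t .\tag{28}
$$

Equations (11), (20) and (22) now give the first law

$$
\boxed{\;\delta M=T\delta S+\Omega\delta J+\Phi\delta Q+\sum_\pm\big(\psi_\pm\delta N_\pm+\Phi_\pm\delta Q_\pm-L_\pm\delta\mu_\pm\big)+V\delta P+\mathcal W\;}\tag{29}
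$$

where

$$
V\delta P+\mathcal W=V_0\delta P+\mathcal W_0+\delta\Big(\frac v8[\Gamma]\Big)+\frac v8[\vartheta_a^\infty].\tag{30}
$$

Here $\vartheta_a^\infty$ is (10) with $j_a^\infty$ and $B_\tau^\infty$ inserted. We split (30) by requiring $\mathcal W$ to vanish under an overall rescaling of lengths, which leaves the dimensionless boundary data unchanged. Applying (29) to that rescaling yields the Smarr relation

$$
M=2\Big(TS+\Omega J+\sum_\pm\psi_\pm N_\pm-PV\Big)+\Phi Q+\sum_\pm\Phi_\pm Q_\pm .\tag{31}
$$

Equivalently, $2PV=M-2G-\Phi Q-\sum_\pm\Phi_\pm Q_\pm$. Every term in (29) is thus known in closed form.

The term $\mathcal W$ has a direct meaning. At fixed $P$, the variation of the on-shell Lagrangian reduces to surface terms. On a tube $r=\text{const}$ around a rod, with induced metric $h$ and extrinsic curvature $\mathcal K$, the surface term is proportional to

$$
\sqrt{-h}\,\big(2\delta\mathcal K+\mathcal K^{ij}\delta h_{ij}+4F^{ra}\delta A_a\big).
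$$

As $r\to0$, $\mathcal K=1/r+O(r)$, so the first term vanishes. Since $\mathsf G^{-1}=\pm\ell\otimes\ell/r^2+O(1)$, the second tends to $\mp2\sqrt{-h}\,\mathsf G(\ell,\delta\ell)/r^3$. The gravitational flux in (5) is $\pm2\sqrt{-h}\,\ell\otimes\mathsf G(\ell,\cdot)/r^3$. Including the Maxwell term, each rod therefore contributes exactly its term (11) to $\delta G$.

What remains is the standard variation at the conformal boundary [16,19], so

$$
\mathcal W=-\int d^2x\sqrt{-\gamma}\,\Big(\tfrac12\mathcal T^{ij}\delta\gamma_{ij}+\mathcal I^i\delta A_i\Big),
$$

with $\mathcal T^{ij}$ and $\mathcal I^i$ the holographic stress tensor and current. Thus (30) evaluates the work done in changing the boundary metric and gauge field.

Both known branches are recovered. For Taub–NUT–AdS with NUT charge $n_0$, set $\alpha=e=g=0$ and $w=0$, take

$$
p_\pm=n_0\pm a,\qquad \partial_t=\partial_\tau,\qquad \partial_\phi=\big(\partial_\sigma+(n_0^2+a^2)\partial_\tau\big)/a,
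$$

and let $a\to0$ with $k\to-n_0^2(1+3\lambda n_0^2)$. Then $\mathcal W=0$, $M=m$, $\psi_\pm=1/8\pi n_0$, and

$$
N_++N_-=4\pi n_0^2\chi=-\frac{4\pi n_0^3}{q_+}+\frac{12\pi q_+n_0^3}{l^2}\Big(1-\frac{n_0^2}{q_+^2}\Big),\qquad V=\frac{4\pi}3(q_+^3+3n_0^2q_+).
$$

This is the area-law scenario of [3].

For the accelerating Kerr–Newman–AdS black hole with acceleration $\mathsf A$, set $p_\pm=\pm a$, $\alpha=-\mathsf A/a$, $k=a^2$, $n=\mathsf Aam$, $g=0$ and $w=0$. Then

$$
[\Gamma]=-\frac{8ma\mathsf A^2(a^2+l^2\Xi)}{1+a^2\mathsf A^2},\qquad \Xi=1-\frac{a^2}{l^2}+\mathsf A^2(a^2+e^2).
$$

In the frame used in [11], Eqs. (25) and (28) reproduce the free energy and the mass found there.

The law (29) has more terms than there are parameters. Our second scenario removes this redundancy. We return to (20) and use the freedom in the constants $f^\infty$. Call $\psi_\pm,\Phi_\pm,\mu_\pm$ the string data. They are equivalent to the frame components of $\ell_\pm\equiv\ell_a(p_\pm)$ together with $\ell_\pm\cdot A$. Any part of $\mathcal W_0$ proportional to their variations can be absorbed in $f^\infty$, and any part proportional to $\delta P$ in the volume. We write $\simeq$ for equality up to such terms.

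Factor the angular quartic as

$$
\mathcal P=(p-p_+)(p-p_-)\,y(p),\qquad y=c_2p^2+c_1p+c_0 .
$$

Then $c_2=\lambda-\alpha^2k_1$, $2\alpha m=c_1-c_2b$ and $\mathcal P'(p_\pm)=\pm\Delta y_\pm$, where

$$
y_\pm=y(p_\pm)=y_0+y_1p_\pm<0,\qquad y_1=c_1+c_2b,\qquad y_0=c_0-c_2p_+p_- .
$$

Put $R=\sqrt{y_+y_-}$ and $\eta_\pm=\delta\log|\Delta y_\pm|$, and assume $\alpha bc_1y_1\neq0$.

At fixed string data, $Z\ell_\pm$ equals the variation of the $(\tau,\sigma)$ components of $\ell_\pm$. Using also $\xi_a\cdot A=-gp+\xi_a\cdot w$, we get

$$
\begin{gathered}
Z^\tau{}_\tau\simeq\frac{\delta[p^2]-[p^2\eta]}{[p^2]},\qquad Z^\sigma{}_\tau\simeq-\frac{[\eta]}{[p^2]},\qquad Z^\sigma{}_\sigma\simeq\frac{p_-^2\eta_+-p_+^2\eta_-}{[p^2]},\\
\delta w_\tau+w(Z\partial_\tau)\simeq\frac{[\delta(gp)-gp\,\eta]}{[p^2]} .
\end{gathered}
$$

Substitution in (21) gives

$$
\mathcal W_0\simeq-\frac{v\Delta}{8b}\Big\{2m\Big(\sum_\pm p_\pm\frac{\delta y_\pm}{y_\pm}-2\delta b\Big)+\frac{b^2}\alpha\delta c_2+4eR\,\delta\frac gR\Big\}.\tag{32}
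$$

Now set $s_1=y_1/b$ and $s_2=c_1/b$. Since $p_\pm=(y_\pm-y_0)/y_1$,

$$
\sum_\pm p_\pm\frac{\delta y_\pm}{y_\pm}-2\delta b=\frac{2R}{y_1}\,\delta\frac{y_0}R+b\,\frac{\delta s_1}{s_1}.
$$

Also $2\alpha m=b(2s_2-s_1)$ and $c_2=s_1-s_2$, so that

$$
2\alpha mb\,\frac{\delta s_1}{s_1}+b^2\delta c_2=bc_1\,\delta\log\Big|\frac{s_1^2}{s_2}\Big| .
$$

The boundary term therefore collapses to three conjugate pairs:

$$
\boxed{\;\mathcal W_0\simeq-\frac{v\Delta}{8b}\Big\{\frac{4mR}{y_1}\,\delta I_1+\frac{bc_1}{\alpha}\frac{\delta I_2}{I_2}+4elR\,\delta I_3\Big\},\qquad I_1=\frac{y_0}R,\quad I_2=\frac{l^2y_1^2}{bc_1},\quad I_3=\frac g{lR}\;}\tag{33}
$$

The $I_i$ are dimensionless and do not involve the horizon radius.

Three conventions are still at our disposal, and they suffice to remove these three pairs. Write $\partial_t=t^+\ell_++t^-\ell_-$ and impose

$$
l\,t^+=I_1+C_1,\qquad l\,t^-=I_2+C_2,\qquad t^+\ell_+\cdot A+t^-\ell_-\cdot A=I_3+C_3 .\tag{34}
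$$

The constants $C_i$ can be chosen to reproduce any desired time translation and gauge at one given solution. The left-hand sides of (34) depend only on the string data and $P$, so now $\mathcal W_0\simeq0$.

With $G=G_0$, the shifted string charges and volume, and $M$ defined by (22), the first law (29) holds with $\mathcal W=0$. The conditions (34) are scale invariant, so the Smarr relation (31) holds as well. The horizon quantities are still given by (8). Besides $V\delta P$ there are nine pairs, one for each physical parameter.

It remains to show that no pair is redundant. Before imposing (34), fix $P$ and the string data, which leaves six parameters. Then $v\Delta/b\propto R^{-2}$, and the coefficients of $\delta I_1,\delta\log|I_2|,\delta I_3$ in (33) are

$$
\Pi_1\propto\frac{m}{Ry_1},\qquad \Pi_2\propto\frac{bc_1}{\alpha R^2},\qquad \Pi_3\propto\frac eR .
$$

We claim that the $I_i$ and $\Pi_i$ are generically independent. By analyticity it suffices to check this at $e=g=0$. There $(I_3,\Pi_3)$ is linear in $(g,e)$ and decouples from the rest.

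In vacuum, the four quantities $I_1$, $\lambda I_2$, $\Pi_1/\Pi_2$ and $s_1$ determine $s_2$, $R/b^2$, $y_0/b^2$ and $\Delta^2/b^2$ rationally. The relation $\alpha^2k=\lambda-c_2$ then fixes $b$. One obtains $\Pi_2^2\propto\mathcal F/(\lambda-c_2)$, where $\mathcal F$ is a nonzero rational function of the four quantities that does not otherwise contain $\lambda$. At fixed values of the first three, $c_2=s_1-s_1^2/(\lambda I_2)$ is not constant. So $\Pi_2$ can be independent of $s_1$ for at most one value of $\lambda$, which proves the claim.

The exterior derivative of (20) equates $\delta S\wedge\delta T+\delta J\wedge\delta\Omega+\delta Q\wedge\delta\Phi$ with the two-form built from these three pairs. That form is nondegenerate, so the six horizon variables are independent too. The nine-parameter family is thus an immersed Lagrangian submanifold in the space of the nine pairs. Locally one can then pick one member of each pair so that the nine chosen variables vary independently. The first law has full cohomogeneity.

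Our results show that the approach of [3] extends to solutions with rotation, both charges and acceleration at once. The horizon and the strings enter on the same footing, and the area law needs no correction.

The two AdS scenarios have different merits. The first holds throughout the slowly accelerating range and uses the standard action and energy, but it retains the boundary work. The second has full cohomogeneity, but it is local in parameter space and requires $\alpha bc_1y_1\neq0$. Its mass depends on the choice (34) and need not equal the holographic energy, and its free energy differs from the action by the horizon-independent term $\frac v8[\Gamma]$.

Without NUT charge a suitable time normalization combines the merits of both [11]. We have not determined whether this is possible in general. It would also be interesting to know what the invariants $I_i$ mean in the boundary theory, and whether the corner identities extend to the accelerating solutions of gauged supergravity.

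## References

[1] J. F. Plebański and M. Demiański, Ann. Phys. **98**, 98 (1976).

[2] J. B. Griffiths and J. Podolský, Int. J. Mod. Phys. D **15**, 335 (2006), gr-qc/0511091.

[3] R. A. Hennigar, D. Kubizňák and R. B. Mann, *Thermodynamics of Lorentzian Taub-NUT spacetimes*, Phys. Rev. D **100**, 064055 (2019).

[4] A. B. Bordo, F. Gray, R. A. Hennigar and D. Kubizňák, arXiv:1905.03785 and arXiv:1905.06350.

[5] G. Clément and D. Gal'tsov, *On the Smarr formulas for electrovac spacetimes with line singularities*, Phys. Lett. B **802**, 135270 (2020).

[6] N. H. Rodríguez and M. J. Rodriguez, arXiv:2112.00780.

[7] H.-S. Liu, H. Lü and L. Ma, arXiv:2208.05494.

[8] M. Tharwat and A. Awad, arXiv:2608.01152.

[9] D. Wu and S.-Q. Wu, arXiv:2606.03958.

[10] M. Appels, R. Gregory and D. Kubizňák, arXiv:1702.00490.

[11] A. Anabalón, F. Gray, R. Gregory, D. Kubizňák and R. B. Mann, arXiv:1811.04936.

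[12] H. Kim, N. Kim, Y. Lee and A. Poole, arXiv:2306.16187.

[13] T. Hale et al., *Thermodynamics of charged and accelerating black holes*, arXiv:2501.13679.

[14] M. K. Crisafio, A. Fontanarossa and D. Martelli, arXiv:2412.00428.

[15] M. Bilal and K. Saifullah, arXiv:1010.5575; see also arXiv:1507.00901 and arXiv:2509.16647.

[16] I. Papadimitriou and K. Skenderis, hep-th/0505190.

[17] T. Harmark, hep-th/0408141.

[18] B. P. Dolan, D. Kastor, D. Kubizňák, R. B. Mann and J. Traschen, arXiv:1301.5926.

[19] S. de Haro, K. Skenderis and S. N. Solodukhin, hep-th/0002230.

[20] A. Ashtekar and S. Das, hep-th/9911230.
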